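\documentclass[11pt,3p]{elsarticle}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\val}{val}
\def\A{\mathbb{A}}
\def\N{\mathbb{N}}
\def\wa{\mathbf{a}}
\def\wt{\mathbf{t}}

\begin{document}

\sloppy

\begin{frontmatter}

\title{Polynomial Subsequences of Automatic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subsequence of an infinite word along a polynomial $P$ is formed by the letters at positions $P(0),P(1),P(2),\ldots$ Y.~Moshe proved that every binary word occurs in the Thue--Morse word along the squares [{\em On the subword complexity of Thue--Morse polynomial extractions}, Theoret.~Comput.~Sci., 2007], leaving open the case of polynomials of degree at least $3$. We show that the same holds along every polynomial of degree $d\geq 2$, and that each binary word occurs $\Omega(N^{2/(d+1)})$ times within the first $N$ positions. More generally, we characterize the primitive automatic words that have full factor complexity along all nonlinear polynomials, and we determine the entropy of every primitive automatic word along every such polynomial.
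\end{abstract}

\begin{keyword}
Factor complexity; polynomial subsequence; automatic word; Thue--Morse word; Rudin--Shapiro word; sum of digits.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Words generated by finite automata have very few distinct factors, but their subsequences along squares, cubes and other polynomials can have many.

Recall that the factor complexity $c(m)$ of an infinite word $\wa=a(0)a(1)\cdots$ over a finite alphabet $\A$ is the number of its distinct factors of length $m$. The complexity is \emph{full} if $c(m)=|\A|^m$ for all $m$, and the \emph{entropy} of the word is $\lim_m \frac1m\log c(m)$. Unless otherwise stated, a polynomial has rational coefficients and maps $\N=\{0,1,\ldots\}$ into itself. For a polynomial $P$, we write $\wa_P=a(P(0))a(P(1))\cdots$. For example, the Thue--Morse word $\wt=01101001\cdots$, where $t(n)$ is the parity of the number of $1$'s in the binary expansion of $n$, gives $\wt_{X^3}=0110100010\cdots$.

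Gelfond~\cite{Gelfond} asked how the sum of the digits of $P(n)$ is distributed in residue classes. Mauduit and Rivat~\cite{MR} answered the question for squares, Drmota, Mauduit and Rivat~\cite{DMR11} treated prime bases that are large with respect to the degree, and Spiegelhofer~\cite{Cubes} proved that both letters have frequency $1/2$ in $\wt_{X^3}$. For an integer polynomial of arbitrary degree $d\geq 3$, Dartyge and Tenenbaum~\cite{DT} showed that each letter occurs $\Omega(N^{2/d!})$ times among the first $N$ letters of $\wt_P$, and Stoll~\cite{Stoll} raised this to $\Omega(N^{4/(3d+1)})$. Here $\Omega(f(N))$ means at least a positive constant times $f(N)$, for all large $N$.

As for longer factors, Allouche and Shallit~\cite{AS} asked whether $\wt_{X^2}$ contains all of them. The answer is positive:

\begin{theorem}\cite{Moshe}
The Thue--Morse word along the squares has full factor complexity.
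\end{theorem}

Drmota, Mauduit and Rivat~\cite{DMR19} later proved that $\wt_{X^2}$ is normal, that is, each word of length $m$ occurs in it with frequency $2^{-m}$, and M\"ullner~\cite{MuRS} extended this to the Rudin--Shapiro word and similar words. It is conjectured in~\cite{DMR19} that $\wt_P$ is normal in every higher degree too. In degree $d\geq 3$, however, the lower bound that Moshe~\cite{Moshe} obtained for the complexity is of order $2^{m/2^{d-2}}$, and to the best of our knowledge the following consequence of the conjecture has remained open, even for the cubes.

\begin{problem}\label{prob}
Does $\wt_P$ have full factor complexity for every polynomial $P$ of degree at least $3$?
\end{problem}

In this paper, we solve Problem~\ref{prob}.

\begin{theorem}\label{thm:TM}
Let $P$ be a polynomial of degree $d\geq 2$. Every binary word occurs in $\wt_P$ at $\Omega(N^{2/(d+1)})$ positions $n\leq N$. In particular, $\wt_P$ has full factor complexity.
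\end{theorem}

The implied constant depends on $P$ and on the word, but the exponent does not depend on the word. It is larger than Stoll's exponent for single letters. We do not prove normality.

To treat other words, one has to take congruences into account. An infinite word is \emph{primitive automatic} if it is the image, under a letter-to-letter map, of a fixed point of a primitive substitution of constant length $q\geq 2$. We say that a letter $b$ \emph{occurs} in a residue class if $a(n)=b$ for some $n\in\N$ in that class.

\begin{definition}
A letter of $\wa$ is \emph{persistent} in a residue class if it occurs in every residue class contained in it.
\end{definition}

For example, consider the regular paperfolding word, in which $p(0)=0$ and, for $n\geq 1$, the letter $p(n)$ is $0$ or $1$ according to whether the odd part of $n$ is $1$ or $3$ modulo $4$. The letter $1$ is persistent in the class of $3$ modulo $4$. Both letters occur in the class of $0$ modulo $4$, but neither is persistent there.

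We call $P_1,\ldots,P_m$ an \emph{admissible family of degree $d$} if these polynomials have the same leading term, of degree $d\geq 2$, and $P_i-P_j$ is nonconstant for $i\neq j$. Distinct shifts $P(X+i)$ of a polynomial of degree $d\geq2$ form such a family. Our main result says that persistent letters can be prescribed independently of one another.

\begin{theorem}\label{thm:main}
Let $\wa$ be a primitive automatic word, let $P_1,\ldots,P_m$ be an admissible family of degree $d$, and let $n_0\geq 0$ and $M\geq 1$. For each $i$, let $b_i$ be a letter that is persistent in the class of $P_i(n_0)$ modulo $M$. Then there are $\Omega(N^{2/(d+1)})$ integers $0\leq n\leq N$ such that $a(P_i(n))=b_i$ for $1\leq i\leq m$.
\end{theorem}

From this we obtain a characterization of full factor complexity (Corollary~\ref{cor:full}), which applies for instance to the Rudin--Shapiro word. We also obtain a formula for the entropy. Let $\nu(r,M)$ be the number of letters of $\wa$ that occur in the class of $r$ modulo $M$.

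\begin{theorem}\label{thm:entropy}
Let $\wa$ be a primitive automatic word and let $P$ be a polynomial of degree at least $2$. Let $\mathcal{E}_M$ be the mean value of the periodic sequence $\bigl(\log\nu(P(n),M)\bigr)_{n\geq 0}$. Then the entropy of $\wa_P$ is $\inf_{M\geq 1}\mathcal{E}_M$.
\end{theorem}

Upper bounds in this direction were known. Deshouillers et al.~\cite{DDMSS} proved that synchronizing automatic words have entropy zero along polynomials. Konieczny and M\"ullner~\cite{KM} determined the growth rate of the number of words that occur in an automatic word along \emph{some} polynomial of bounded degree. In our setting the polynomial is fixed, and only the starting position can be chosen.

Our method comes from the study of abelian repetitions. Holub~\cite{Holub} attached a vector to each arithmetic progression of positions in a paperfolding word, and showed in his Additivity Lemma that these vectors add up when two progressions are written in separate ranges of binary digits. Fici, Postic and Silva~\cite{FPS} constructed abelian antipowers by finding vectors that tell the components apart and then summing them with this lemma. We follow the same two steps, first over $\mathbb{Z}/2\mathbb{Z}$ and then over an arbitrary finite group. To pass from linear to polynomial positions, we let exactly two blocks of digits of $P_i(n)$ overlap, and we slide one along the other. An overlap of this kind was used by Sun and Winterhof~\cite{SW} and by Popoli~\cite{Popoli} to change a single letter, in their work on maximum order complexity. Additivity allows one overlap to control any number of letters.

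\section{Thue--Morse Word}

Fix a base $q\geq 2$. For a word $u$ over the digits $\{0,\ldots,q-1\}$, let $\val(u)$ be the integer it represents, with the most significant digit on the left. For $0\leq n<q^L$, let $(n)_L$ be the word of length $L$ and value $n$. Two words are \emph{similar} if one is obtained from the other by replacing nonempty runs of $0$'s with other nonempty runs of $0$'s.

We state the first lemma for every base, since it will be used again in the next section.

\begin{lemma}[Sliding Lemma]\label{lem:slide}
Let $P_1,\ldots,P_m$ be an admissible family of degree $d$, and let $n_0\geq 0$ and $M\geq 1$. There exist pairwise distinct positive integers $A_1,\ldots,A_m$ with the following property.

Let $x,Y,\ell\in\N$, and let $H$ be a finite nonempty set of positive integers such that $Y+A_ixq^h<q^{\ell}$ for all $i$ and all $h\in H$. Then there are $\Omega(N^{2/(d+1)})$ tuples $(n_h)_{h\in H}$ of integers in $[0,N]$, with no integer appearing in more than $|H|$ tuples, each of which satisfies $P_i(n_h)\equiv P_i(n_0)\pmod M$ and
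\begin{equation}\label{eq:slide}
P_i(n_h)=\val\bigl(u_{i,h}\,(Y+A_ixq^h)_{\ell}\,v_i\bigr)\qquad (1\leq i\leq m,\ h\in H).
\end{equation}
Here the words $u_{i,h}$ and $v_i$ depend on the tuple, and for each $i$ the words $u_{i,h}$, $h\in H$, are similar.
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of the coefficients of the $P_i$. Then $P_i(n)$ modulo $M$ depends only on $n$ modulo $DM$. Choose $n_*\equiv n_0\pmod{DM}$ so large that the derivatives of order $0,\ldots,d$ of every $P_i$ are positive at $n_*$ and the numbers $P_i'(n_*)$ are pairwise distinct. This is possible because the leading coefficient is positive and $P_i'\neq P_j'$ for $i\neq j$. The polynomials
\[F_i(X)=P_i(n_*+DMX)\]
have positive integer coefficients and a common leading term $\lambda X^d$. We set $A_i=F_i'(0)=DMP_i'(n_*)$. The polynomials $F_{i,k}=F_i^{(k)}/k!$ also have integer coefficients, and there is a constant $C$ such that $0<F_{i,k}(\eta)\leq C\eta^{d-k}$ for $\eta\geq 1$ and $0\leq k\leq d$.

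Now let $x,Y,\ell,H$ be given. Fix real numbers $0<\epsilon<\alpha<\beta$ such that
\[Y<\lambda\alpha^d<\lambda\beta^d<Y+1\quad\text{and}\quad C\epsilon\beta^{d-1}<1.\]
Let $R$ be a large integer and let $T=q^{R/d}$. There are $\Omega(T^2)$ pairs of integers $(\eta,\xi)$ with
\[\alpha T\leq\eta\leq\beta T,\qquad 1\leq \xi\leq\epsilon T,\qquad \eta\equiv 0 \pmod{q^{\ell}},\qquad \xi\equiv x\pmod{q^{\ell}}.\]
To each pair we associate the tuple
\[n_h=n_*+DM(\eta+\xi q^{R+h}),\qquad h\in H.\]
The congruences modulo $M$ hold. By Taylor's formula,
\[P_i(n_h)=F_i(\eta)+\sum_{k=1}^{d}B_{i,k}\,q^{k(R+h)},\qquad\text{where } B_{i,k}=\xi^kF_{i,k}(\eta).\]
Since $F_i(\eta)/q^R=\lambda(\eta/T)^d+O(1/T)$, for large $R$ we have $F_i(\eta)=Yq^R+\rho_i$ with $0\leq\rho_i<q^R$. Since $\xi\leq\eta$, for $1\leq k\leq d$ we have
\[0<B_{i,k}\leq C\xi\eta^{d-1}\leq C\epsilon\beta^{d-1}q^R<q^R.\]
Moreover, $B_{i,1}=\xi F_i'(\eta)\equiv A_ix\pmod{q^\ell}$ and $A_ix<q^\ell$, so that $B_{i,1}=A_ix+q^{\ell}E_i$ with $0\leq E_i<q^{R-\ell}$. Therefore
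\[P_i(n_h)=\rho_i+(Y+A_ixq^h)\,q^R+E_i\,q^{R+\ell+h}+\sum_{k=2}^{d}B_{i,k}\,q^{k(R+h)}.\]
The terms of this sum occupy disjoint ranges of digits, and (\ref{eq:slide}) holds with
\[u_{i,h}=(B_{i,d})_R\,0^h\cdots(B_{i,2})_R\,0^h\,(E_i)_{R-\ell}\,0^h,\qquad v_i=(\rho_i)_R.\]
As $B_{i,k}$ and $E_i$ do not depend on $h$, and $h\geq 1$, the words $u_{i,h}$, $h\in H$, are similar.

It remains to count. For large $R$ we have $\eta<q^R$, so $h$ and $n_h$ determine $(\eta,\xi)$. Hence an integer appears in at most $|H|$ tuples. Finally, $n_h\leq C'T^{d+1}$ for a constant $C'$ independent of $R$. Taking the largest $R$ for which $C'T^{d+1}\leq N$, we get $T^2=\Omega(N^{2/(d+1)})$.
\end{proof}

For the rest of this section, $q=2$. Given positive integers $A_1<\cdots<A_m$, we set, for $x,y\in\N$,
\[\Delta(x,y)=\bigl(t(y+A_1x)-t(y),\ldots,t(y+A_mx)-t(y)\bigr)\in(\mathbb{Z}/2\mathbb{Z})^m.\]
If $2^r>y+A_mx$, then no carry reaches the digit of weight $2^r$ in any of the sums $y+A_ix$, and so
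\begin{equation}\label{eq:add}
\Delta(x,y)+\Delta(x',y')=\Delta(x+2^rx',y+2^ry').
\end{equation}
This is the counterpart of Holub's Additivity Lemma for $\wt$. It yields the following variant of the known fact that every binary word occurs in $\wt$ along an arithmetic progression (see~\cite{AFF,SS}). What matters for us is that $x$ is the same for all the vectors.

\begin{lemma}\label{lem:onto}
There exists $x\in\N$ such that every vector of $(\mathbb{Z}/2\mathbb{Z})^m$ is of the form $\Delta(x,y)$.
\end{lemma}

\begin{proof}
Take $k$ with $2^k>A_m$, and let $y_{j,\epsilon}=2^{k+\epsilon}-A_j$ for $1\leq j\leq m$ and $\epsilon\in\{0,1\}$. We have
\[t(2^{k+1}+b)=t(2^k+b)\ \text{ if } 0\leq b<2^k,\qquad t(2^{k+1}+b)\neq t(2^k+b)\ \text{ if } -2^k\leq b<0.\]
Thus, changing $\epsilon$ changes $t(y_{j,\epsilon})$, and it changes $t(y_{j,\epsilon}+A_i)$ exactly when $i<j$. So the $i$-th component of $\Delta(1,y_{j,1})-\Delta(1,y_{j,0})$ is $1$ exactly when $i\geq j$. These $m$ differences form a basis of $(\mathbb{Z}/2\mathbb{Z})^m$. With $r=k+2$, repeated use of (\ref{eq:add}) gives
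\[\Delta\Bigl(\sum_{j=1}^m2^{r(j-1)},\ \sum_{j=1}^m2^{r(j-1)}y_{j,\epsilon_j}\Bigr)=\sum_{j=1}^m\Delta(1,y_{j,\epsilon_j}),\]
and the right-hand side takes all values as $(\epsilon_1,\ldots,\epsilon_m)$ ranges over $\{0,1\}^m$.
\end{proof}

{\bf Proof of Theorem \ref{thm:TM}}.
Apply the Sliding Lemma, with $n_0=0$ and $M=1$, to the family $P(X),\ldots,P(X+m-1)$, numbered as $P_1,\ldots,P_m$ in such a way that $A_1<\cdots<A_m$. By Lemma~\ref{lem:onto}, there are $x$ and $y_1,\ldots,y_{2^m}$ such that the $\Delta(x,y_j)$ are all the vectors of $(\mathbb{Z}/2\mathbb{Z})^m$. Take $L$ with $y_j+A_mx<2^L$ for all $j$, and set
\[W=(y_{2^m})_L\cdots(y_2)_L(y_1)_L\,0,\qquad Y=\val(W),\qquad \ell=|W|,\qquad h_j=1+(j-1)L.\]
Adding $A_ix2^{h_j}$ to $Y$ replaces the block $(y_j)_L$ with $(y_j+A_ix)_L$ and leaves the other digits unchanged. We can therefore take $H=\{h_1,\ldots,h_{2^m}\}$ in the Sliding Lemma.

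Consider one of the resulting tuples. Similar words contain the same number of $1$'s, so by (\ref{eq:slide}) there is a vector $z$, independent of $j$, such that
\[\bigl(t(P_1(n_{h_j})),\ldots,t(P_m(n_{h_j}))\bigr)=z+\Delta(x,y_j).\]
Hence every binary word of length $m$ occurs in $\wt_P$ at one of the positions of the tuple. There are $\Omega(N^{2/(d+1)})$ tuples, and each position appears in at most $2^m$ of them.
\qed

\section{Automatic Words}

From now on, $\wa$ is a primitive automatic word. So there are a primitive substitution $\sigma$ of constant length $q$ on a finite set $Q$, a fixed point of $\sigma$ starting with some $s_0\in Q$, and a map $\tau:Q\to\A$ sending this fixed point to $\wa$.

For a word of digits $u$, let $\mu(u):Q\to Q$ be the map sending $s$ to the letter at position $\val(u)$ in $\sigma^{|u|}(s)$, positions being counted from $0$. We write these maps on the right of their argument and compose them from left to right. Then
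\[\mu(uv)=\mu(u)\mu(v),\qquad s_0\mu(0)=s_0,\qquad a(\val(u))=\tau(s_0\mu(u)).\]
Every map from $Q$ to itself has an idempotent power. Replacing $\sigma$ with a power, and $q$ with the same power, we may thus assume that $\mu(00)=\mu(0)$. Then similar words have the same image under $\mu$.

We now attach a group to $\wa$. The construction is standard for finite monoids, and is related to the one used by M\"ullner~\cite{MuSarnak}. Take a nonempty word $w$ for which the image of $\mu(w)$ has the smallest possible size. By primitivity, there is a word $w'$ with $s_0\mu(ww')=s_0$. Let $e$ be a positive power of $ww'$ such that $\mu(e)$ is idempotent, and let $I$ be the image of $\mu(e)$. Notice that $s_0\mu(e)=s_0$. For every word $u$ we set $[u]=\mu(eue)$, so that
\begin{equation}\label{eq:prod}
[uev]=[u][v].
\end{equation}
By minimality, the image of $[u]$ is $I$. Since $[u]=\mu(e)[u]$, the map $[u]$ permutes $I$ and is determined by this permutation. Hence the maps $[u]$ form a finite group $G$, whose identity is $1=\mu(e)$.

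\begin{definition}
We let $K$ be the normal subgroup of $G$ generated by the elements $[u'][u]^{-1}$ such that $|u|=|u'|$ and $\val(u)\equiv\val(u')\pmod{|G|}$.
\end{definition}

This subgroup accounts for all the letters that occur in a sufficiently small residue class:

\begin{lemma}\label{lem:letters}
Let $u,v$ be words. Every letter that occurs in the class of $\val(uev)$ modulo $|G|q^{|ev|}$ belongs to the set $\tau(s_0\mu(u)K\mu(v))$.
\end{lemma}

\begin{proof}
A nonnegative integer in this class can be written as $\val(u'ev)$ with $\val(u')\equiv\val(u)\pmod{|G|}$. Leading $0$'s change neither the values nor $s_0\mu(u)$, so we may suppose that $|u|=|u'|$. Then $[u']\in K[u]=[u]K$, and
\[s_0\mu(u'e)=s_0[u']\in s_0[u]K=s_0\mu(u)K.\]
Applying $\mu(v)$ and then $\tau$ gives the statement.
\end{proof}

We first show that, at positions depending linearly on two parameters, elements of $K$ can be prescribed independently. We then transfer this to polynomials.

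\subsection{Linear positions}

Let $A_1,\ldots,A_m$ be pairwise distinct positive integers, and let $A_0=0$. For $L,x,y\in\N$ such that $y+A_jx<q^L$ for all $j$, we set
\[\Delta(L,x,y)=\bigl([(y+A_0x)_L],\ldots,[(y+A_mx)_L]\bigr)\in G^{m+1}.\]
A subset of $G^{m+1}$ is \emph{realizable} if there exist $L$ and $x$ such that each of its elements equals $\Delta(L,x,y)$ for some $y$. The following is a noncommutative version of the lemma used in~\cite{Holub,FPS}.

\begin{lemma}[Additivity Lemma]\label{lem:add}
Whenever the left-hand side is defined, we have, with $r=|e|+L'$,
\[\Delta(L,x,y)\,\Delta(L',x',y')=\Delta\bigl(L+r,\ xq^r+x',\ yq^r+\val(e)q^{L'}+y'\bigr).\]
In particular, the product of two realizable sets is realizable.
\end{lemma}

\begin{proof}
The $j$-th component of the right-hand side is $[(y+A_jx)_L\,e\,(y'+A_jx')_{L'}]$, so the identity follows from (\ref{eq:prod}). The first two arguments on the right do not depend on $y$ or $y'$, which gives the second statement.
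\end{proof}

Let $\Gamma$ be the set of those $\gamma\in G^{m+1}$ for which $\{1,\gamma\}$ is realizable.

\begin{lemma}\label{lem:group}
The set $\Gamma$ is a realizable subgroup of $G^{m+1}$, and it is invariant under conjugation by the vectors $(g,\ldots,g)$, $g\in G$. If $\{\gamma,\gamma'\}$ is realizable, then $\gamma'\gamma^{-1}\in\Gamma$.
\end{lemma}

\begin{proof}
Each singleton $\{(g,\ldots,g)\}$ is realizable, since $\Delta(|u|,0,\val(u))=([u],\ldots,[u])$. So $1\in\Gamma$, and the invariance under conjugation follows from the Additivity Lemma. If $\gamma,\gamma'\in\Gamma$, then the realizable set $\{1,\gamma\}\{1,\gamma'\}$ contains $1$ and $\gamma\gamma'$. As $G$ is finite, $\Gamma$ is a subgroup. The product of all the sets $\{1,\gamma\}$, $\gamma\in\Gamma$, in any order, is realizable and contains $\Gamma$. For the last statement, multiply $\{\gamma,\gamma'\}$ on the right by $|G|-1$ copies of $\{\gamma\}$.
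\end{proof}

The next lemma separates the components. Related statements follow from the Gowers norm estimates of Byszewski, Konieczny and M\"ullner~\cite{BKM} (see~\cite{KM}). We give a direct proof, based on the connectedness of an interval.

\begin{lemma}\label{lem:separate}
The group $\Gamma$ contains $\{1\}\times K^m$.
\end{lemma}

\begin{proof}
Fix $1\leq i\leq m$. Let $K_i$ be the set of $g\in G$ such that $\Gamma$ contains the vector having $g$ in component $i$ and $1$ elsewhere. By Lemma~\ref{lem:group}, $K_i$ is a normal subgroup of $G$. It is enough to prove that $K\subseteq K_i$.

Fix $k\geq1$, and let $\kappa=q^{-k}$ and $J=(0,1-\kappa)$. For an irrational $\omega\in(0,1)$, let $\omega|_n$ be the word formed by its first $n$ digits in base $q$. We call $\omega$ \emph{generic} if it is irrational and $e$ occurs infinitely often in its expansion. Almost every $\omega$ is generic. For a generic $\omega\in J$, choose $n\geq k$ such that $\omega|_n$ is immediately followed by $e$, and set
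\[\varphi(\omega)=[(\omega+\kappa)|_n]\,[\omega|_n]^{-1}.\]
This does not depend on $n$. Indeed, $\omega$ and $\omega+\kappa$ have the same digits after the $k$-th one. So if $n'\geq n+|e|$ is another choice, passing from $n$ to $n'$ appends the same word $ez$ to both prefixes, and $[z]$ cancels by (\ref{eq:prod}). Any two choices can be compared in this way with a third, larger one. Moreover, all numbers close enough to $\omega$ share its first $n+|e|$ digits. Hence $\varphi$ is constant on the generic points of some neighborhood of each generic point of $J$.

We claim that if $\theta>0$ and the numbers $\omega_j=\omega_0+A_j\theta$, $0\leq j\leq m$, are all generic points of $J$, then
\begin{equation}\label{eq:phi}
(\varphi(\omega_0),\ldots,\varphi(\omega_m))\in\Gamma.
\end{equation}
For each $j$, choose $n_j$ as in the definition of $\varphi(\omega_j)$. Let $x=\lfloor\theta q^L\rfloor$ and $y=\lfloor\omega_0q^L\rfloor$. As $L\to\infty$, the quotient $(y+A_jx)/q^L$ tends to the irrational number $\omega_j$. So, for large $L$, there are words $z_j$ such that
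\[(y+A_jx)_L=\omega_j|_{n_j}\,e\,z_j\qquad\text{and}\qquad (y+q^{L-k}+A_jx)_L=(\omega_j+\kappa)|_{n_j}\,e\,z_j.\]
The vector in (\ref{eq:phi}) is therefore $\Delta(L,x,y+q^{L-k})\,\Delta(L,x,y)^{-1}$, which is in $\Gamma$ by Lemma~\ref{lem:group}.

Now let $\zeta$ be any point of $J$, generic or not. Choose $\theta>0$ such that the numbers $\zeta+(A_j-A_i)\theta$, for $0\leq j\leq m$ and $j\neq i$, are generic points of $J$. Almost every sufficiently small $\theta$ will do. Around these numbers, take open intervals $J_j\subseteq J$ on whose generic points $\varphi$ is constant. Let $V\subseteq J$ be an open interval containing $\zeta$ such that $V+(A_j-A_i)\theta\subseteq J_j$ for all $j\neq i$.

Let $\omega\in V$ be generic. For almost every $\theta'$ close enough to $\theta$, the number $\omega+(A_j-A_i)\theta'$ is a generic point of $J_j$ for all $j\neq i$. Applying (\ref{eq:phi}) with $\theta'$ and $\omega_0=\omega-A_i\theta'$, we obtain a vector of $\Gamma$ whose component $i$ is $\varphi(\omega)$ and whose other components do not depend on $\omega$. Taking the quotient of two such vectors, we see that $\varphi$ is constant modulo $K_i$ on the generic points of $V$.

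Since the generic points are dense, assigning this constant to $\zeta$ gives a well-defined, locally constant map from $J$ to $G/K_i$. As $J$ is connected, this map has a single value $\chi$. Thus $\varphi(\omega)K_i=\chi$ for all generic $\omega\in J$.

Finally, let $0\leq r<q^k-1$. A generic number $\omega$ whose expansion begins with $(r)_k\,e$ lies in $J$, and $\varphi(\omega)=[(r+1)_k][(r)_k]^{-1}$. It follows that, for all words $u,u'$ of length $k$, the image of $[u'][u]^{-1}$ in $G/K_i$ is $\chi^{\val(u')-\val(u)}$. This is trivial when $\val(u)\equiv\val(u')\pmod{|G|}$. Since $k$ was arbitrary and $K_i$ is normal, $K\subseteq K_i$.
\end{proof}

As we did for the Thue--Morse word, we gather all the choices in a single word.

\begin{lemma}\label{lem:switch}
There exist $x\in\N$, a word $W$ with $\mu(W)=\mu(e)$, and positive integers $h_g$, for $g=(g_1,\ldots,g_m)\in K^m$, such that for all $g$ and all $1\leq i\leq m$ the word
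\[W_{i,g}=\bigl(\val(W)+A_ixq^{h_g}\bigr)_{|W|}\]
is defined, ends with $e$, and satisfies $\mu(W_{i,g})=g_i$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:group} and~\ref{lem:separate}, there are $L$, $x$ and integers $y_g$ such that $\Delta(L,x,y_g)=(1,g_1,\ldots,g_m)$ for all $g\in K^m$. Let
\[W=e\prod_{g\in K^m}\bigl((y_g)_L\,e\bigr),\]
the concatenation being taken in any order, and let $h_g$ be the number of digits of $W$ to the right of the block indexed by $g$. Since $[(y_g)_L]=1$ for all $g$, we have $\mu(W)=\mu(e)$ by (\ref{eq:prod}). The word $W_{i,g}$ is obtained from $W$ by replacing the block indexed by $g$ with $(y_g+A_ix)_L$. Hence $\mu(W_{i,g})=[(y_g+A_ix)_L]=g_i$.
\end{proof}

\subsection{Polynomial positions}

The main theorem follows by inserting the word $W$ in the Sliding Lemma.

\medskip
{\bf Proof of Theorem \ref{thm:main}}.
Let $A_1,\ldots,A_m$ be given by the Sliding Lemma, and let $x$, $W$ and $h_g$ be given by Lemma~\ref{lem:switch} for these integers. We take $Y=\val(W)$, $\ell=|W|$ and $H=\{h_g\mid g\in K^m\}$. It suffices to show that each tuple provided by the Sliding Lemma contains an integer with the required property.

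Fix a tuple. By (\ref{eq:slide}), we have $P_i(n_{h_g})=\val(u_{i,h_g}W_{i,g}v_i)$. Since the words $u_{i,h}$, $h\in H$, are similar, $s_i=s_0\mu(u_{i,h})$ does not depend on $h$. Therefore
\begin{equation}\label{eq:letter}
a(P_i(n_{h_g}))=\tau(s_i\,g_i\,\mu(v_i))\qquad\text{for all } g\in K^m.
\end{equation}

Fix $i$, and let $o=(1,\ldots,1)\in K^m$. Write $u_{i,h_o}W_{i,o}=ue$, so that $P_i(n_{h_o})=\val(uev_i)$ and
\[s_0\mu(u)K=s_0\mu(ue)K=s_iK.\]
The class of $P_i(n_{h_o})$ modulo $M|G|q^{|ev_i|}$ is contained in the class of $P_i(n_0)$ modulo $M$. Since $b_i$ is persistent in the latter, it occurs in the former. By Lemma~\ref{lem:letters}, there is $g_i\in K$ such that $b_i=\tau(s_i\,g_i\,\mu(v_i))$.

Choose such a $g_i$ for each $i$ and let $g=(g_1,\ldots,g_m)$. By (\ref{eq:letter}), the integer $n=n_{h_g}$ satisfies $a(P_i(n))=b_i$ for all $i$.
\qed

\begin{corollary}\label{cor:full}
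For a primitive automatic word $\wa$ over $\A$, the following are equivalent:
\begin{enumerate}
\item every letter of $\A$ occurs in every residue class;
\item $\wa_P$ has full factor complexity for every polynomial $P$ of degree at least $2$.
\end{enumerate}
In this case, if $P$ has degree $d\geq 2$, every word over $\A$ occurs in $\wa_P$ at $\Omega(N^{2/(d+1)})$ positions $n\leq N$.
\end{corollary}

\begin{proof}
Under the first condition, every letter is persistent in the unique class modulo $1$, and we apply Theorem~\ref{thm:main} to $P(X),\ldots,P(X+m-1)$. Conversely, if a letter does not occur in the class of $r\geq0$ modulo $M$, then it does not occur in $\wa_P$ for $P=MX^2+r$.
\end{proof}

\begin{remark}
Let $r\geq 2$ be coprime to $q-1$. The sum of the digits in base $q$, taken modulo $r$, is a fixed point of the primitive substitution $j\mapsto j\,(j+1)\cdots(j+q-1)$ on $\mathbb{Z}/r\mathbb{Z}$, and Gelfond~\cite{Gelfond} proved that it is equidistributed along every residue class. The Rudin--Shapiro word over $\{1,-1\}$ is also primitive automatic~\cite{AS}. It satisfies $\sum_{n<N}a(n)z^n=O(\sqrt N)$ uniformly for $|z|=1$~\cite{Rudin}, so it too is equidistributed along every residue class. Corollary~\ref{cor:full} thus applies to all these words.
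\end{remark}

For the entropy, we need to know that in most of the classes visited by $P$ every letter that occurs is persistent. Let us say that $z\in\N$ is \emph{$k$-marked} if $e$ is a factor of $(z\bmod q^k)_k$.

\begin{lemma}\label{lem:marked}
If $z$ is $k$-marked, then every letter that occurs in the class of $z$ modulo $M=|G|q^k$ is persistent in it.
\end{lemma}

\begin{proof}
Consider the class of $z'$ modulo $M'$, where $M$ divides $M'$ and $z'\equiv z\pmod M$. Apply Lemma~\ref{lem:switch} with $m=1$ and $A_1=M'$, and choose a word $v$ with $|v|\geq k$ and $\val(Wv)\equiv z'\pmod{M'}$. For every $g\in K$ we have $\val(W_{1,g}v)\equiv z'\pmod{M'}$. So all the letters of $\tau(s_0K\mu(v))$ occur in the class of $z'$ modulo $M'$.

The last $k$ digits of $v$ are those of $z$, hence $v=wev'$ with $|ev'|\leq k$. Since $K$ is normal and $\mu(W)=\mu(e)$,
\[K\mu(v)=K[w]\mu(v')=[w]K\mu(v')=\mu(Ww)K\mu(v').\]
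By Lemma~\ref{lem:letters}, the set $\tau(s_0K\mu(v))$ contains every letter that occurs in the class of $\val(Wv)$ modulo $|G|q^{|ev'|}$. This class contains the class of $z$ modulo $M$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $P$ be a nonconstant polynomial. The density $\delta_k$ of the integers $n$ such that $P(n)$ is not $k$-marked tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
If $D$ is a common denominator of the coefficients of $P$, it is enough to treat the polynomials $P(r+DX)$, $0\leq r<D$. So we may suppose that $P$ has integer coefficients.

For $j\geq 1$, call $n$ \emph{$j$-regular} if $\pi^j$ does not divide $P'(n)$ for any prime $\pi$ dividing $q$. This depends only on $n$ modulo $q^j$. The density $\epsilon_j$ of the other integers tends to $0$ as $j\to\infty$. Indeed, the sets of $\pi$-adic integers $n$ such that $\pi^j$ divides $P'(n)$ decrease to the finite set of roots of $P'$, so their Haar measure tends to $0$.

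Let $k\geq j$, and let $n\neq n'$ be $j$-regular, with $n\equiv n'\pmod{q^j}$ and $P(n)\equiv P(n')\pmod{q^k}$. The integer $(P(n')-P(n))/(n'-n)$ is congruent to $P'(n)$ modulo $q^j$, so its $\pi$-adic valuation is less than $j$ for each prime $\pi$ dividing $q$. Hence $n\equiv n'\pmod{q^{k-j}}$. It follows that each residue modulo $q^k$ is the image under $P$ of at most $q^{2j}$ residues that are $j$-regular.

The proportion of words of length $k$ that avoid $e$ is at most $(1-q^{-|e|})^{\lfloor k/|e|\rfloor}$. Thus
\[\delta_k\leq\epsilon_j+q^{2j}(1-q^{-|e|})^{\lfloor k/|e|\rfloor},\]
and we let first $k$ and then $j$ tend to infinity.
\end{proof}

{\bf Proof of Theorem \ref{thm:entropy}}.
Let $c(m)$ be the factor complexity of $\wa_P$ and let $\mathcal{E}$ be its entropy. For each $M$, the sequence $P(n)\bmod M$ has some period $T$. Sorting the factors by their starting position modulo $T$, we get
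\[c(m)\leq\sum_{n=0}^{T-1}\ \prod_{i=0}^{m-1}\nu(P(n+i),M)=\exp\bigl(m\,\mathcal{E}_M+O(1)\bigr).\]
Hence $\mathcal{E}\leq\inf_M\mathcal{E}_M$.

For the other inequality, let $M=|G|q^k$, and let $S$ be the set of those $0\leq i<m$ for which $P(i)$ is $k$-marked. For each $i\in S$, choose any letter that occurs in the class of $P(i)$ modulo $M$. By Lemma~\ref{lem:marked} it is persistent there. By Theorem~\ref{thm:main}, applied with $n_0=0$ to the polynomials $P(X+i)$, $i\in S$, some factor of $\wa_P$ of length $m$ has the chosen letters at the positions in $S$. Therefore
\[c(m)\geq\prod_{i\in S}\nu(P(i),M)\geq|\A|^{-(m-|S|)}\prod_{i=0}^{m-1}\nu(P(i),M).\]
Letting $m\to\infty$, we obtain $\mathcal{E}\geq\mathcal{E}_{|G|q^k}-\delta_k\log|\A|$. By Lemma~\ref{lem:density}, $\mathcal{E}\geq\inf_M\mathcal{E}_M$.
\qed

\begin{remark}
The entropy may depend on the polynomial. Take $a(n)=p(n)t(n)$, the product of the paperfolding and Thue--Morse words. It is primitive automatic, being generated by the strongly connected automaton on the eight triples $(n\bmod 2,\,p(n),\,t(n))$. Since $p(n^2)=0$, the word $\wa_{X^2}$ is constant. On the other hand, $p(n^3)=p(n)$. If $p(n)=1$, then $\nu(n^3,M)=2$ for every $M$, while if $p(n)=0$ and $2^{k-1}$ does not divide $n^3$, then $\nu(n^3,2^k)=1$. By Theorem~\ref{thm:entropy}, the entropy of $\wa_{X^3}$ is $\frac12\log 2$.
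\end{remark}

\end{document}
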